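\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\vr}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ball}{\mathbf B}
\newcommand{\injtens}{\check{\otimes}}
\newcommand{\projtens}{\hat{\otimes}}
\newcommand{\anytens}{\tilde{\otimes}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Tensor products of subprojective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable subprojective Banach space $X$ so that, for every
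reasonable crossnorm, the completion of $X\otimes X$ contains all spaces with
unconditional bases. Thus no tensor product preserves subprojectivity, which
answers a question of Oikhberg and Spinu. We also find the exact range of upper
(lower) estimates under which the injective (projective) product does preserve
it. Outside this range there are superreflexive counterexamples with
unconditional bases. Along the way, we solve a problem of Leung: the injective
square of a $c_0$-saturated space may contain every separable Banach space.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

This paper concerns the behavior of subprojectivity under tensor products.
All Banach spaces are real. Subspaces are closed and, unless the context
indicates otherwise, infinite dimensional.

Following Whitley \cite{Whi}, we call $X$ \emph{subprojective} if inside each
subspace of $X$ one can find a subspace complemented in $X$. The spaces $c_0$,
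$\ell_p$ ($1\le p<\infty$) and $L_p$ ($2\le p<\infty$) have this property, while
$C[0,1]$ does not. Oikhberg and Spinu \cite[Theorem 3.1]{OS} proved that a tensor
product of subprojective spaces with unconditional finite dimensional
decompositions (FDDs) is subprojective, provided that its block-diagonal
sequences obey a two-sided estimate in a fixed unconditional sequence space.
They also designed a special tensor norm for which the square of $\ell_2$ is not
subprojective. They asked whether the injective, the projective, or the other
classical tensor products always preserve subprojectivity
\cite[Question 3.11]{OS}.

The later results known to us are positive, and deal with particular factors.
If $K$ is scattered and $X$ is subprojective, then so is
$C(K,X)=C(K)\injtens X$. This was shown for metrizable $K$ in
\cite[Theorem 4.1]{OS}, for ordinal intervals in \cite{GGP}, and in general in
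\cite{GP19}. Projective products of $C(K)$ spaces are treated in \cite{GS,Ca}.
Earlier, Leung \cite[Section 2]{Le} had asked whether $E\injtens F$ is
\emph{$c_0$-saturated} (that is, has a copy of $c_0$ in every subspace) whenever
$E$ and $F$ are. He proved this when $E$ is isomorphically polyhedral, and when
both factors are Hagler's space $JH$.

After some preparation (Section \ref{s:general}), we show in Section
\ref{s:cross} that the question of Oikhberg and Spinu has a negative answer for
all tensor products at once. There is a separable subprojective space $X$ such
that $X\anytens_\alpha X$ contains every space with an unconditional basis,
whichever reasonable crossnorm $\alpha$ is used (Theorem \ref{t:all}). The
construction starts from a $c_0$-saturated space whose injective square contains
all separable spaces (Theorem \ref{t:leung}), so Leung's problem has a negative
answer too. Theorem \ref{t:all} is optimal in two respects. One cannot get all
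separable spaces for all $\alpha$ (Proposition \ref{p:w2}), and $X$ cannot have
an unconditional basis (Remark \ref{r:unc}).

In Section \ref{s:est} we return to the setting of \cite[Theorem 3.1]{OS}. Let
$1<p,q<\infty$. For factors whose FDDs satisfy upper $p$- and $q$-estimates, the
injective product always preserves subprojectivity if and only if
$1/p+1/q\le1$. For lower estimates and the projective product, the condition is
$1/p+1/q\ge1$ (Theorem \ref{t:sharp}). The positive statements need no
unconditionality, whereas the counterexamples are superreflexive and have
unconditional bases. In particular, the block-diagonal hypothesis of
\cite[Theorem 3.1]{OS} cannot be dropped, even when one factor is $\ell_2$
(Corollary \ref{c:lp}).

Our notation follows \cite{LT1,DF}. We write $\ball(X)$ for the closed unit ball,
$[x_k]$ for the closed span of a sequence, and $p'$ for the exponent conjugate to
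$p$. The injective and projective norms are $\vr$ and $\pi$, and the
corresponding completions are $X\injtens Y$ and $X\projtens Y$. A norm $\alpha$ on
$X\otimes Y$ is a \emph{reasonable crossnorm} if $\vr\le\alpha\le\pi$. The
completion in $\alpha$ is denoted by $X\anytens_\alpha Y$.

\section{General facts about subprojectivity and trees}\label{s:general}

Subprojectivity passes to subspaces and to finite direct sums
\cite[Proposition 2.1]{OS}. We also use the following two facts.
\begin{itemize}
\item[(F1)] If $S:X\to X'$ is an isomorphism on $Y\subset X$, and $S(Y)$ is
complemented in $X'$, then $Y$ is complemented in $X$. Hence, if $S|_Y$ is an
isomorphism and $X'$ is subprojective, then $Y$ has a subspace complemented in
$X$ \cite[Proposition 2.2 and Corollary 2.3]{OS}.
\item[(F2)] If $\inf_k\|x_k\|>0$ and $\sup_{n,\pm}\|\sum_{k\le n}\pm x_k\|<\infty$,
then $[x_k]$ contains $c_0$ (Bessaga--Pe{\l}czy\'nski). Any copy of $c_0$ in a
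separable space is complemented (Sobczyk). See \cite[Sections 2.e, 2.f]{LT1}.
\end{itemize}

Our basic non-subprojective spaces are of a classical kind. Fix a measure $\mu$
on $\N$ whose point masses $\mu_i$ belong to $\{1,1/2,1/4,\ldots\}$, each value
being taken infinitely often. For $1\le v<\rho<\infty$ let
$G(v,\rho)=L_v(\mu)+L_\rho(\mu)$, with the norm
$\inf\{\|f\|_v+\|g\|_\rho:h=f+g\}$. The unit vectors form a $1$-unconditional
basis of this space.

\begin{lemma}\label{l:G}
The space $G=G(v,\rho)$ is not subprojective.
\end{lemma}

\begin{proof}
Fix $u\in(v,\rho)$. Relabel the points as $(n,k)$, with $n\ge1$ and $k\ge0$, so
that $\mu_{nk}=2^{-k}$. Let $h_n=\sum_k2^{k/u}e_{nk}$, and consider a finite sum
$h=\sum_na_nh_n$ with $\|a\|_u=1$. If $a_n\ne0$, the values
$x_{nk}=|a_n|2^{k/u}$ of $|h|$ form a geometric sequence starting at a point of
$(0,1]$, and $\mu_{nk}=|a_n|^ux_{nk}^{-u}$. Therefore, for $\lambda\ge1$,
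$$
\int_{|h|>\lambda}|h|^v\,d\mu\le C\lambda^{v-u},\qquad
\int_{|h|\le\lambda}|h|^\rho\,d\mu\le C\lambda^{\rho-u},\qquad
\mu\{|h|\ge1\}\ge\tfrac12,
$$
where $C=C(v,u,\rho)$. The first two inequalities bound $\|h\|_G$ from above, and
the third bounds it from below. So $H=[h_n]$ is isomorphic to $\ell_u$. Moreover,
for any $\eta>0$ there is $C_\eta$ with
$\ball(H)\subset\eta\ball(G)+C_\eta\ball(L_\rho(\mu))$.

Suppose $P$ projects $G$ onto $H_0\subset H$. By Pitt's Theorem, $P$ is compact
on $L_\rho(\mu)\cong\ell_\rho$. Applying $P$ to the above inclusion, we see that
$\ball(H_0)$ is totally bounded. Thus $\dim H_0<\infty$.
\end{proof}

Let $\T=\bigcup_{m\ge0}\{0,1\}^m$ be the dyadic tree, with its order $\preceq$
and length function $|t|$. We identify $\gamma\in\Delta=\{0,1\}^\N$ with the
branch $\{\gamma|m:m\ge0\}$. For $t\in\T$ put $\T_t=\{v:v\succeq t\}$ and
$\Delta_t=\{\gamma:t\in\gamma\}$. Let $\chi_t$ be the indicator of $\Delta_t$,
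and let $\osc_tf$ be the oscillation of $f\in C(\Delta)$ on $\Delta_t$. Call a
bounded sequence $(f_k)\subset C(\Delta)$ \emph{thin} if, for some $s<\infty$,
$$
\sup_{k,m}\sum_{|t|=m}(\osc_tf_k)^s<\infty .
$$
The next lemma is a version of the diagonalization used for $JH$ in \cite{Ha,Le}.

\begin{lemma}\label{l:thin}
Suppose $(f_k)$ is thin.

{\rm(a)} $(f_k)$ has a pointwise convergent subsequence.

{\rm(b)} If $f_k\to0$ pointwise, then some subsequence satisfies
$\sup_\gamma\sum_i|f_{k_i}(\gamma)|<\infty$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that for all $j\in\N$ and $t\in\T$ the
inequality $\osc_tf_k>1/j$ either holds for all large $k$, or fails for all large
$k$. Let $H_j$ be the set of those $t$ for which it holds. The number of nodes of
$H_j$ of length $m$ is bounded independently of $m$. Hence the set $S_j$ of
branches contained in $H_j$ is finite.

(a) Take a subsequence converging on $\bigcup_jS_j$ and on a countable dense set.
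If $\gamma\notin S_j$, then $\gamma$ has a node $t\notin H_j$. As $\Delta_t$
meets the dense set, $\limsup_kf_k(\gamma)-\liminf_kf_k(\gamma)\le2/j$. So the
subsequence converges everywhere.

(b) Fix $j$. For any large $k$ we have $|f_k|<1/j$ on $S_j$, hence on an open set
$U\supset S_j$. The compact set $\Delta\setminus U$ is covered by finitely many
sets $\Delta_t$ with $t\notin H_j$. On each of them $|f_l|\le2/j$ once $l$ is
large. Thus, for any large $k$, we have $\min\{|f_k|,|f_l|\}\le2/j$ on $\Delta$
for all sufficiently large $l$. After passing to a subsequence, we may therefore
assume that $\min\{|f_i|,|f_l|\}\le2^{-i}$ whenever $i<l$. Given $\gamma$, list
the indices $i$ with $|f_i(\gamma)|>2^{-i}$ as $i_1<i_2<\ldots$. Then
$|f_{i_{r+1}}(\gamma)|\le2^{-i_r}$, and so
$\sum_i|f_i(\gamma)|\le2+\sup_k\|f_k\|_\infty$.
\end{proof}

For $c\in c_{00}(\T)$ and $1\le r<\infty$, set
$$
\|c\|_{(r)}=\max_{\gamma\in\Delta}\Big(\sum_{t\in\gamma}|c(t)|^r\Big)^{1/r}.
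$$
These norms and their duals are familiar from the study of the stopping time
space, see \cite{BO}. The idea of coding a norm by branches is also well known
(compare \cite{BO,Sch}). We need it in the following form, which keeps track of
signs.

\begin{lemma}\label{l:code}
For any normalized $1$-unconditional basis $(z_n)$ there are disjointly supported
$w_n\in c_{00}(\T)$ so that every finite sum $c=\sum_na_nw_n$ satisfies
$$
\frac12\Big\|\sum_na_nz_n\Big\|\le\max_\gamma\Big|\sum_{t\in\gamma}c(t)\Big|
\le\|c\|_{(1)}\le\Big\|\sum_na_nz_n\Big\|.
$$
\end{lemma}

\begin{proof}
Let $B_n$ consist of all $g=(g_1,\ldots,g_n)$ with $g_i\in2^{-i-1}\mathbb Z$ such
that $\sum_{i\le n}|a_ig_i|\le\|\sum_{i\le n}a_iz_i\|$ for every $a$. This set is
finite, and truncation maps $B_{n+1}$ onto $B_n$. Rounding the coordinates of a
norming functional towards zero, we get
$$
\max_{g\in B_n}\sum_{i\le n}a_ig_i\ge\Big\|\sum_{i\le n}a_iz_i\Big\|
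-\frac12\max_{i\le n}|a_i|\ge\frac12\Big\|\sum_{i\le n}a_iz_i\Big\|.
$$
Choose inductively $m_1<m_2<\ldots$ and surjections
$\phi_n:\{0,1\}^{m_n}\to B_n$, so that $\phi_n(t|m_n)$ is the truncation of
$\phi_{n+1}(t)$. For $|t|=m_n$ let $w_n(t)$ be the last coordinate of
$\phi_n(t)$, and let $w_n$ vanish elsewhere. Along a branch $\gamma$, the vector
$\sum_{i\le n}a_iw_i$ takes the values $a_ig_i$ at the nodes $\gamma|m_i$, where
$g=\phi_n(\gamma|m_n)$, and is zero at the other nodes. Every $g\in B_n$ occurs
in this way.
\end{proof}

\section{Subprojectivity and arbitrary crossnorms}\label{s:cross}

Our main result is the following ($K_G$ denotes Grothendieck's constant).

\begin{theorem}\label{t:all}
There exists a separable Banach space $X$ with these properties.
\begin{enumerate}
\item Every subspace of $X$ contains a copy of $c_0$ or $\ell_1$ which is
complemented in $X$. In particular, $X$ is subprojective.
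\item For any normalized $1$-unconditional basis $(z_n)$ there are tensors
$u_n\in X\otimes X$ so that, for all finite sums,
$$
\frac12\Big\|\sum a_nz_n\Big\|\le\vr\Big(\sum a_nu_n\Big)
\le\pi\Big(\sum a_nu_n\Big)\le4K_G\Big\|\sum a_nz_n\Big\|.
$$
\end{enumerate}
Consequently, for every reasonable crossnorm $\alpha$, the space
$X\anytens_\alpha X$ contains a copy of each Banach space with an unconditional
basis, and is not subprojective.
\end{theorem}

For the injective norm one can say more.

\begin{theorem}\label{t:leung}
There exists a separable $c_0$-saturated (hence subprojective) space $E$ so that
$E\injtens E$ contains an isometric copy of every separable Banach space.
\end{theorem}

Before turning to the proofs, we point out two limits to improving Theorem
\ref{t:all}. For $u\in X\otimes Y$ let $w_2(u)=\inf\|A\|\|B\|$, where the infimum
runs over all $n$ and all $A:\ell_2^n\to X$, $B:\ell_2^n\to Y$ with
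$u=\sum_iAe_i\otimes Be_i$. This is the Hilbertian tensor norm. It is a
reasonable crossnorm, and it does not change when $X$ and $Y$ are enlarged
\cite[Sections 12 and 20]{DF}.

\begin{proposition}\label{p:w2}
If neither $X$ nor $Y$ contains a copy of $C[0,1]$, then neither does
$X\anytens_{w_2}Y$. In particular, this holds if $X$ and $Y$ are subprojective.
\end{proposition}

\begin{remark}\label{r:unc}
Suppose $X$ and $Y$ are subprojective, and $X$ has a $1$-unconditional basis
$(x_n)$. Then $\alpha(\sum x_n\otimes y_n)=\big\|\sum\|y_n\|x_n\big\|$ defines a
reasonable crossnorm. The completion is the $X$-sum of copies of $Y$, which is
subprojective by \cite[Proposition 2.1(b)]{OS}. So the space in Theorem
\ref{t:all} cannot have an unconditional basis.
\end{remark}

The space $E$ is a quadratic relative of Hagler's space \cite{Ha}. For
$f\in C(\Delta)$ put
$$
V_m(f)=\frac12\Big(\sum_{|t|=m}(\osc_tf)^2\Big)^{1/2},\qquad
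\|f\|_E=\max\Big\{\|f\|_\infty,\ \sup_mV_m(f)\Big\}.
$$
Let $E$ be the closure of the locally constant functions in the Banach space
$\{f\in C(\Delta):\|f\|_E<\infty\}$. Note that
$V_m(f)\le2^{m/2}\|f\|_\infty$, and that $\lim_mV_m(f)=0$ for $f\in E$.

\begin{lemma}\label{l:sat}
The space $E$ is $c_0$-saturated.
\end{lemma}

\begin{proof}
Let $Y$ be a subspace of $E$. Suppose first that $\|\cdot\|_E$ and
$\|\cdot\|_\infty$ are equivalent on $Y$. Bounded sequences in $E$ are thin.
Apply Lemma \ref{l:thin}(a) to a separated sequence in $\ball(Y)$, and take
differences. We obtain a seminormalized pointwise null sequence in $Y$. By Lemma
\ref{l:thin}(b) and (F2), $Y$ contains $c_0$.

If the two norms are not equivalent on $Y$, choose inductively norm one
$f_k\in Y$ and $0=m_0<m_1<\ldots$ so that
$\|f_k\|_\infty\le2^{-k-m_{k-1}/2}$, and $V_m(f_k)\le2^{-k}$ for $m>m_k$. For any
given $m$, we have $V_m(f_k)\le2^{-k}$ for all but at most one $k$. Hence
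$\|\sum_{k\le n}\pm f_k\|_E\le2$, and (F2) applies again.
\end{proof}

For $c\in c_{00}(\T)$, define $Dc=\sum_tc(t)\,\chi_t\otimes\chi_t\in E\otimes E$.

\begin{lemma}\label{l:diag}
In $E\otimes E$ we have
$$
\vr(Dc)=\max_{t\in\T}\Big|\sum_{v\preceq t}c(v)\Big|,\qquad
w_2(Dc)\le\|c\|_{(1)} .
$$
\end{lemma}

\begin{proof}
Denote the maximum by $\sigma$. View $u=Dc$ as the symmetric function
$u(\gamma,\beta)=\sum_{t\in\gamma\cap\beta}c(t)$ on $\Delta\times\Delta$. Its
supremum norm is $\sigma$, so $\vr(u)\ge\sigma$. The space $E$ is $1$-normed by
the point evaluations $\delta_\gamma$ together with the functionals
$$
\varphi=\frac12\sum_{|t|=m}\lambda_t(\delta_{\gamma_t}-\delta_{\gamma_t'}),
\qquad\text{where }\gamma_t,\gamma_t'\in\Delta_t,\quad\sum_t\lambda_t^2\le1 .
$$
Let $\psi=\frac12\sum_{|v|=n}\kappa_v(\delta_{\beta_v}-\delta_{\beta_v'})$ be
another such functional. If $\gamma\notin\Delta_v$, then $u(\gamma,\cdot)$ is
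constant on $\Delta_v$. Therefore
$|(\delta_\gamma\otimes\psi)(u)|\le\sigma|\kappa_{\gamma|n}|\le\sigma$. By
symmetry, we may assume $m\le n$. Then $t\mapsto\gamma_t|n$ and
$t\mapsto\gamma_t'|n$ are injective, and the Cauchy--Schwarz inequality gives
$$
|(\varphi\otimes\psi)(u)|\le\frac\sigma2\sum_{|t|=m}|\lambda_t|
\big(|\kappa_{\gamma_t|n}|+|\kappa_{\gamma_t'|n}|\big)\le\sigma .
$$
Thus $\vr(u)=\sigma$.

Next define $A,B:\ell_2(\operatorname{supp}c)\to E$ by
$Ae_t=|c(t)|^{1/2}\chi_t$ and $Be_t=\operatorname{sign}(c(t))\,Ae_t$. Then
$u=\sum_tAe_t\otimes Be_t$. The Cauchy--Schwarz inequality along branches yields
$$
\|A\xi\|_\infty\le\|c\|_{(1)}^{1/2}\|\xi\|_2,\qquad
\tfrac12\osc_t(A\xi)\le\|c\|_{(1)}^{1/2}\,\|\xi|_{\T_t}\|_2 .
$$
The sets $\T_t$ with $|t|=m$ are disjoint, so
$\|B\|=\|A\|\le\|c\|_{(1)}^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:leung}]
In view of Lemma \ref{l:sat} and the Banach--Mazur Theorem, it remains to embed
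$C(\Delta)$ isometrically into $E\injtens E$. For a locally constant $f$, let
$f_t$ be its mean over $\Delta_t$ with respect to the coin tossing measure.
There is a unique $c_f\in c_{00}(\T)$ with $\sum_{v\preceq t}c_f(v)=f_t$ for all
$t$, and it depends linearly on $f$. By Lemma \ref{l:diag},
$\vr(Dc_f)=\max_t|f_t|=\|f\|_\infty$.
\end{proof}

To reach the other crossnorms, we enlarge $E$ until $\pi$ drops to the level of
$w_2$. The push-out technique used for this comes from the work of Pisier
\cite{Pi} and Bourgain and Pisier \cite{BP}. A single step of it is enough here,
and that keeps the quotient simple.

\begin{lemma}\label{l:push}
Any separable Banach space $E$ is isometric to a subspace of a separable space
$X$ so that $X/E$ is an $\ell_1$-sum of finite dimensional spaces, and
$$
\|u\|_{X\projtens X}\le4K_G\,w_2(u)\qquad\text{for all }u\in E\otimes E .
$$
\end{lemma}

\begin{proof}
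For each $n$ pick unit vectors $\xi_1,\ldots,\xi_{N(n)}\in\ell_2^n$ so that the
map $j_n:\ell_2^n\to\ell_\infty^{N(n)}$, $j_nh=(\langle h,\xi_l\rangle)_l$,
satisfies $\|j_nh\|\ge\|h\|/2$. The tensor $\tau_n=\sum_ij_ne_i\otimes j_ne_i$ is
the Gram matrix of the vectors $\xi_l$. By Grothendieck's inequality, its norm in
$\ell_\infty^{N(n)}\projtens\ell_\infty^{N(n)}$ is at most $K_G$.

Take a sequence of contractions $A_k:\ell_2^{n_k}\to E$ which includes, for every
$n$, a dense subset of the contractions from $\ell_2^n$ to $E$. Let
$F_k=\ell_\infty^{N(n_k)}$, $H_k=j_{n_k}(\ell_2^{n_k})$, and
$H=(\sum_kH_k)_{\ell_1}\subset F=(\sum_kF_k)_{\ell_1}$. The formula
$A\big((j_{n_k}h_k)_k\big)=\frac12\sum_kA_kh_k$ defines a contraction $A:H\to E$.
Set
$$
X=(E\oplus_1F)\big/\{(Ah,-h):h\in H\}.
$$
Since $\|x+Ah\|+\|h\|\ge\|x\|$, the natural map $E\to X$ is an isometry.
Furthermore, $X/E=F/H=(\sum_kF_k/H_k)_{\ell_1}$. The natural contractions
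$\iota_k:F_k\to X$ satisfy $2\iota_kj_{n_k}=A_k$. So, if $n_k=n_l=n$, the tensor
$$
\sum_iA_ke_i\otimes A_le_i=4(\iota_k\otimes\iota_l)\tau_n
$$
has norm at most $4K_G$ in $X\projtens X$. The lemma follows by density and
homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Apply Lemma \ref{l:push} to the space $E$ of Lemma \ref{l:sat}.

(1) The argument is an instance of the three-space principle of Gonz\'alez and
Pello \cite{GP24}. Let $Y$ be a subspace of $X$, and let $Q:X\to X/E$ be the
quotient map. Every subspace of an $\ell_1$-sum of finite dimensional spaces
contains a complemented copy of $\ell_1$. So, if $Q$ is an isomorphism on some
subspace of $Y$, we are done by (F1). Otherwise $Y$ contains a normalized basic
sequence $(y_k)$ with $\operatorname{dist}(y_k,E)\to0$. A subsequence of it is
equivalent to a basic sequence in $E$. Hence $Y$ contains $c_0$, and this copy is
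complemented in $X$ by (F2).

(2) Take $(w_n)$ from Lemma \ref{l:code}, and let $u_n=Dw_n$. The injective norm
is the same in $E\otimes E$ and in $X\otimes X$. For $c=\sum a_nw_n$, Lemmas
\ref{l:code}, \ref{l:diag} and \ref{l:push} give
$$
\frac12\Big\|\sum a_nz_n\Big\|\le\vr(Dc)\le\|Dc\|_{X\projtens X}
\le4K_G\|c\|_{(1)}\le4K_G\Big\|\sum a_nz_n\Big\|.
$$
Thus $(u_n)$ is equivalent to $(z_n)$ in any norm between $\vr$ and $\pi$.
In particular, $X\anytens_\alpha X$ contains the space $G(1,2)$, which is not
subprojective by Lemma \ref{l:G}.
\end{proof}

The proof of Proposition \ref{p:w2} rests on the unboundedness of the triangular
projection \cite{KP}, and on a theorem of Rosenthal \cite{Ro}: an operator on
$C(\Delta)$ whose adjoint has non-separable range is an isomorphism on a copy of
$C(\Delta)$.

\begin{proof}[Proof of Proposition \ref{p:w2}]
Suppose $U:C(\Delta)\to X\anytens_{w_2}Y$ is an isomorphic embedding. We may
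assume that $X$ and $Y$ are separable, and hence are subspaces of $Z=C[0,1]$.
Fix a monotone basis of $Z$, with projections $P_n$ and coordinate functionals
$z_i^*$. Enumerate the operators $(z_i^*\otimes I)U:C(\Delta)\to Y$ and
$(I\otimes z_i^*)U:C(\Delta)\to X$ as $R_1,R_2,\ldots$. By Rosenthal's theorem,
each $R_j^*$ has separable range. So some $\gamma\in\Delta$ is not an atom of any
measure in these ranges. Then, for each $j$, $R_j\chi_{\gamma|m}\to0$ weakly as
$m\to\infty$. Mazur's Theorem provides successive convex combinations $f_k$ of
the functions $\chi_{\gamma|m}$ with $\lim_k\|R_jf_k\|=0$ for every $j$. Observe
that $1\ge f_1\ge f_2\ge\ldots\ge0$, and $f_k(\gamma)=1$.

For each $n$, both $(P_n\otimes I)Uf_k$ and $(I\otimes P_n)Uf_k$ tend to $0$.
Also, $P_n\otimes P_n$ converges pointwise to the identity of
$Z\anytens_{w_2}Z$. Passing to a subsequence of $(f_k)$, we find
$n_0<n_1<\ldots$ and tensors $u_k$ so that, with $Q_k=P_{n_k}$,
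$$
u_k=\big((Q_k-Q_{k-1})\otimes(Q_k-Q_{k-1})\big)u_k,\qquad
\sum_kw_2(u_k-Uf_k)<\infty .
$$
Take $\Phi\in(Z\anytens_{w_2}Z)^*$ with $\Phi(Uf)=f(\gamma)$ for all $f$.
Discarding finitely many terms and rescaling, assume in addition that
$\Phi(u_k)=1$. Let $s_0=0$, $s_k=(-1)^k$ for $k\ge1$, and
$v_N=\sum_{k=1}^N(s_k-s_{k-1})u_k$. Summation by parts gives
$\|\sum_{k=1}^N(s_k-s_{k-1})f_k\|_\infty\le1$. Hence
\begin{equation}\label{eq:tri}
\sup_Nw_2(v_N)<\infty,\qquad
\Phi\big((Q_k\otimes Q_l)v_N\big)=s_{\min\{k,l\}}\quad(1\le k,l\le N).
\end{equation}

For any $N\times N$ matrix $b$, with operator norm $\|b\|$ on $\ell_2^N$, and any
$v\in Z\otimes Z$, we have
\begin{equation}\label{eq:b}
w_2\Big(\frac1N\sum_{k,l=1}^Nb_{kl}(Q_k\otimes Q_l)v\Big)\le\|b\|\,w_2(v).
\end{equation}
Indeed, if $v=\sum_iAe_i\otimes Be_i$, then the tensor on the left equals
$\sum_{i,k}x_{ik}\otimes y_{ik}$, where $x_{ik}=N^{-1/2}Q_kAe_i$ and
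$y_{ik}=N^{-1/2}\sum_lb_{kl}Q_lBe_i$. For $z^*\in\ball(Z^*)$, these satisfy
$\sum_{i,k}z^*(x_{ik})^2\le\|A\|^2$ and
$\sum_{i,k}z^*(y_{ik})^2\le\|b\|^2\|B\|^2$.

Now take $b_{kl}=(s_l-s_k)/(2(k-l))$ for $k\ne l$, and $b_{kk}=0$. By Hilbert's
inequality, $\|b\|\le4$. The product $b_{kl}s_{\min\{k,l\}}$ equals $1/|k-l|$ if
$k-l$ is odd, and $0$ otherwise. By \eqref{eq:tri} and \eqref{eq:b}, the
quantities
$$
\frac1N\sum_{k,l\le N,\ k-l\text{ odd}}\frac1{|k-l|}
$$
are bounded. However, they grow like $\log N$.
\end{proof}

\section{Tensor products of spaces with upper and lower estimates}\label{s:est}

An FDD satisfies an \emph{upper $p$-estimate} if, for some $C$, every finite
block sequence obeys $\|\sum x_k\|\le C(\sum\|x_k\|^p)^{1/p}$. It satisfies a
\emph{lower $p$-estimate} if, instead, $(\sum\|x_k\|^p)^{1/p}\le C\|\sum x_k\|$.
We do not require the FDD to be unconditional.

\begin{theorem}\label{t:sharp}
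Suppose $1<p,q<\infty$.

{\rm(a)} The following are equivalent:
\begin{enumerate}
\item $1/p+1/q\le1$.
\item $X\injtens Y$ is subprojective whenever $X$ and $Y$ are subprojective, and
have FDDs with upper $p$- and $q$-estimates, respectively.
\end{enumerate}

{\rm(b)} The following are equivalent:
\begin{enumerate}
\item $1/p+1/q\ge1$.
\item $X\projtens Y$ is subprojective whenever $X$ and $Y$ are subprojective, and
have FDDs with lower $p$- and $q$-estimates, respectively.
\end{enumerate}

In both parts, if {\rm(1)} fails, then {\rm(2)} fails for $X=\ell_p$ and a
superreflexive space $Y$ with a $1$-unconditional basis.
\end{theorem}

For unconditional FDDs, the implication $(1)\Rightarrow(2)$ in (a) is essentially
\cite[Corollary 3.4]{OS}, and our proof of both positive implications follows the
scheme of that paper. The main point is the converse. Taking the direct sum of
two counterexamples, we obtain:

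\begin{corollary}\label{c:lp}
For $1<p<\infty$ there is a superreflexive subprojective space $Y$ with an
unconditional basis so that neither $\ell_p\injtens Y$ nor $\ell_p\projtens Y$ is
subprojective. In particular, the compact operators from $\ell_2$ into such a
space need not form a subprojective space.
\end{corollary}

Fix $1<q<s<\infty$, and let $J=J(q,s)$ be the completion of $c_{00}(\T)$ in the
norm
$$
\|y\|=\sup\Big(\sum_i\|y|_{S_i}\|_q^s\Big)^{1/s}.
$$
The supremum is taken over finite families of pairwise disjoint chains (totally
ordered sets) $S_i\subset\T$. This is an unconditional variant of the James tree
space. Closely related spaces, defined by segments, are studied in \cite{AMM}.

The unit vectors form a $1$-unconditional basis of $J$. Disjointly supported
vectors satisfy an upper $q$-estimate (by the triangle inequality in
$\ell_{s/q}$) and a lower $s$-estimate, both with constant $1$. Hence $J$ is
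superreflexive \cite[Theorem 1.f.10]{LT2}, and the dual basis of $J^*$ satisfies
a lower $q'$-estimate. A vector supported on a branch has its $\ell_q$ norm in
$J$, and its $\ell_{q'}$ norm in $J^*$. For a fixed $m$, the parts of $J$
supported on the sets $\T_t$ with $|t|=m$ form an $\ell_s$-sum. In $J^*$ they
form an $\ell_{s'}$-sum.

\begin{lemma}\label{l:J}
Both $J$ and $J^*$ are subprojective.
\end{lemma}

\begin{proof}
Let $(F,\sigma)$ be either $(J,q)$ or $(J^*,q')$. By a small perturbation, it
suffices to find a complemented subspace of $F$ inside $W=[x_k]$, where the
normalized vectors $x_k$ are supported on successive finite intervals of levels
of $\T$. Note that $\|\cdot\|_{(\sigma)}\le\|\cdot\|_F$. There are two cases.

(i) The norms $\|\cdot\|_{(\sigma)}$ and $\|\cdot\|_F$ are equivalent on
$[x_k:k\ge n]$ for some $n$. We may take $n=1$. The functions
$g_k(\gamma)=\|x_k|_\gamma\|_\sigma$ are continuous, bounded by $1$, and satisfy
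$\osc_tg_k\le\|x_k|_{\T_t}\|_F$. So $(g_k)$ is thin, and by Lemma \ref{l:thin}(a)
we may assume that it converges pointwise. We have
$$
\Big\|\sum a_kx_k\Big\|_{(\sigma)}
=\max_\gamma\Big(\sum|a_k|^\sigma g_k(\gamma)^\sigma\Big)^{1/\sigma}
\le\|a\|_\sigma .
$$
If $g_k\to0$ pointwise, then $W$ contains $c_0$ by Lemma \ref{l:thin}(b) and
(F2), contrary to reflexivity. So, after dropping finitely many terms,
$\inf_kg_k(\gamma)>0$ for some $\gamma$. Then the restriction to $\gamma$, which
maps $F$ into $\ell_\sigma$, is an isomorphism on $[x_k]$. Apply (F1).

(ii) The norms are not equivalent on any tail of $W$. We construct disjoint
finite sets $\Omega_k\subset\T$, and vectors $y_k\in\ball(J)$ and
$z_k\in\ball(J^*)$ supported on $\Omega_k$, so that
$$
\langle z_k,y_k\rangle\ge\frac12,\qquad
\|y_k\|_{(q)}\le\eta_k:=2^{-k}\Big(1+\sum_{j<k}|\Omega_j|\Big)^{-1}.
$$
In addition, $y_k\in W$ if $F=J$, and $z_k\in W$ if $F=J^*$.

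If $F=J$, take a finitely supported norm one $y_k$ in a remote tail of $W$ with
$\|y_k\|_{(q)}\le\eta_k$. Let $\Omega_k$ be its support, and let $z_k$ be a
norming functional supported there. If $F=J^*$, take a finitely supported norm
one $z_k$ in a remote tail of $W$ with $\|z_k\|_{(q')}\le\eta_k^s/2$. Let
$\Omega_k$ be its support, and let $y\in\ball(J)$ be a norming vector supported
there. Choose a maximal family of disjoint chains $S\subset\Omega_k$ with
$\|y|_S\|_q>\eta_k$. It has at most $\eta_k^{-s}$ members. Let $y_k$ be the
restriction of $y$ to the complement of their union. By maximality,
$\|y_k\|_{(q)}\le\eta_k$. H\"older's inequality on each of the chains gives
$|\langle z_k,y-y_k\rangle|\le\eta_k^{-s}\cdot\eta_k^s/2=1/2$, as needed.

We claim that $\|\sum a_ky_k\|\le2\|a\|_s$. Let $(S_i)$ be disjoint chains, each
of which meets $\bigcup_k\Omega_k$. Let $k(i)$ be the first $k$ for which $S_i$
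meets $\Omega_k$, and put $\beta_{ik}=\|y_k|_{S_i}\|_q$. Then
$$
\Big\|\Big(\sum_ka_ky_k\Big)\Big|_{S_i}\Big\|_q
\le|a_{k(i)}|\beta_{i,k(i)}+\sum_{k>k(i)}|a_k|\beta_{ik}.
$$
Since $\sum_i\beta_{ik}^s\le1$ for each $k$, the first terms on the right form a
sequence (indexed by $i$) of $\ell_s$ norm at most $\|a\|_s$. For a given $k$,
at most $\sum_{j<k}|\Omega_j|$ indices $i$ have $k(i)<k$, and always
$\beta_{ik}\le\eta_k$. So the second terms add up to at most
$\sum_k2^{-k}|a_k|\le\|a\|_s$. This proves the claim.

By the lower $s$-estimate, $\sum_k|\langle z_k,y\rangle|^s\le\|y\|^s$ for every
$y\in J$. Therefore
$$
Py=\sum_k\frac{\langle z_k,y\rangle}{\langle z_k,y_k\rangle}\,y_k
$$
is a bounded projection from $J$ onto $[y_k]$, and $P^*$ projects $J^*$ onto
$[z_k]$.
\end{proof}

\begin{lemma}\label{l:bad}
Neither $\ell_{s'}\injtens J$ nor $\ell_s\projtens J^*$ is subprojective.
\end{lemma}

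\begin{proof}
Define $r\in(1,\infty)$ by $1/r=1/q-1/s$, and index the bases of $\ell_s$ and
$\ell_{s'}$ by $\T$. For $c\in c_{00}(\T)$ let $d(c)=\sum_tc(t)\,e_t\otimes e_t$.

The norm of $d(c)$ in $\ell_{s'}\injtens J$ is the norm of the multiplication by
$c$, acting from $\ell_s$ to $J$. On any chain $S$, H\"older's inequality gives
$\|(c\xi)|_S\|_q\le\|c\|_{(r)}\|\xi|_S\|_s$. Summing over disjoint chains, and
testing on a single branch for the converse, we get
\begin{equation}\label{eq:inj}
\|d(c)\|_{\ell_{s'}\injtens J}=\|c\|_{(r)} .
\end{equation}
Apply Lemma \ref{l:code} to the normalized basis of $G(1,2)$. In the norm
$\|\cdot\|_{(r)}$, the vectors $|w_n|^{1/r}$ span a copy of the
$r$-convexification of $G(1,2)$. Up to an equivalent norm, this is $G(r,2r)$.
By Lemma \ref{l:G}, $\ell_{s'}\injtens J$ is not subprojective.

The dual of $\ell_s\projtens J^*$ is the space of operators from $\ell_s$ to $J$.
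Averaging over signs shows that passing to a finite part of the diagonal does not
increase the norm of such an operator. So \eqref{eq:inj} implies
$$
\|d(c)\|_{\ell_s\projtens J^*}=\|c\|_*
:=\sup\big\{\langle c,b\rangle:b\in c_{00}(\T),\ \|b\|_{(r)}\le1\big\}.
$$
By Lemma \ref{l:G}, it remains to embed $G=G(1,r')$ into the completion of
$(c_{00}(\T),\|\cdot\|_*)$. Recall that, for finitely supported $a$,
\begin{equation}\label{eq:dual}
\|a\|_G=\sup\Big\{\sum_i\mu_ia_i\beta_i:
\sup_i|\beta_i|\le1,\ \sum_i\mu_i|\beta_i|^r\le1\Big\}.
\end{equation}

Equip $\Delta$ with the coin tossing measure $\mathbb P$. Choose
$0=m_0<m_1<\ldots$ and sets $A_i\subset\Delta$ with $\mathbb P(A_i)=\mu_i$, so
that $A_i$ depends only on the coordinates in $(m_{i-1},m_i]$. Let
$h_i=2^{-m_i}\sum e_t$, the sum being over all $t$ with $|t|=m_i$ and
$\Delta_t\subset A_i$. For $b\in c_{00}(\T)$ write $b_i(\gamma)=b(\gamma|m_i)$.
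Then
$$
\Big\langle\sum_ia_ih_i,b\Big\rangle=\sum_ia_i\,\mathbb E(b_i\one_{A_i}).
$$
If $\|b\|_{(r)}\le1$, then $\sum_i|b_i|^r\le1$ pointwise. By Jensen's inequality,
the numbers $\beta_i=\mu_i^{-1}\mathbb E(b_i\one_{A_i})$ are admissible in
\eqref{eq:dual}. Hence $\|\sum a_ih_i\|_*\le\|a\|_G$.

Conversely, let $\beta$ be admissible and finitely supported, with
$a_i\beta_i\ge0$ for all $i$. Consider the events
$$
B_i=\Big\{\sum_{l<i}|\beta_l|^r\one_{A_l}\le2\Big\}.
$$
By Markov's inequality, $\mathbb P(B_i)\ge1/2$. Moreover, $B_i$ depends only on
the first $m_{i-1}$ coordinates, so it is independent of $A_i$. Define $b$ on the
levels $m_i$ by $b_i=\beta_i\one_{A_i\cap B_i}$, and let it vanish elsewhere.
Then $\sum_i|b_i|^r\le3$ pointwise, so $\|b\|_{(r)}\le3$, while
$$
\Big\langle\sum_ia_ih_i,b\Big\rangle=\sum_i\mu_ia_i\beta_i\,\mathbb P(B_i)
\ge\frac12\sum_i\mu_ia_i\beta_i .
$$
Thus $\|\sum a_ih_i\|_*\ge\|a\|_G/6$.
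\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
If $1/p+1/q>1$, then $q<p'$, and $Y=J(q,p')$ satisfies an upper $q$-estimate.
If $1/p+1/q<1$, then $q'<p$, and $Y=J(q',p)^*$ satisfies a lower $q$-estimate.
By Lemma \ref{l:J}, these spaces are subprojective. By Lemma \ref{l:bad},
$\ell_p\injtens Y$ in the first case, and $\ell_p\projtens Y$ in the second, is
not. This proves $(2)\Rightarrow(1)$ in both parts, and the last assertion.

For $(1)\Rightarrow(2)$, denote the tensor product in question by $Z$, and let
$W$ be a subspace of $Z$. Let $P_n$ and $Q_n$ be the partial sum projections in
$X$ and $Y$. The operator $R_n=(P_n\otimes I,I\otimes Q_n)$ maps $Z$ into a
finite direct sum of copies of $X$ and $Y$. If some $R_n$ is an isomorphism on
$W$, we are done by (F1). Otherwise, given $\eta>0$, a gliding hump argument
produces $0=n_0<n_1<\ldots$, and norm one vectors $w_k\in W$ and $u_k\in Z$, with
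$$
u_k=(E_k\otimes F_k)u_k,\qquad\sum_k\|w_k-u_k\|<\eta .
$$
Here $E_k=P_{n_k}-P_{n_{k-1}}$ and $F_k=Q_{n_k}-Q_{n_{k-1}}$. Below, $C$ denotes
constants which depend only on the FDDs.

(a) Let $f\in\ball(X^*)$ and $g\in\ball(Y^*)$. By the upper estimates, the
sequences $(\|f|_{E_kX}\|)_k$ and $(\|g|_{F_kY}\|)_k$ have norms at most $C$ in
$\ell_{p'}$ and $\ell_{q'}$, respectively. As $1/p'+1/q'\ge1$,
$$
\sum_k|(f\otimes g)(u_k)|\le\sum_k\|f|_{E_kX}\|\,\|g|_{F_kY}\|\le C^2 .
$$
So the sums $\sum_{k\le n}\pm w_k$ are uniformly bounded. By (F2), $W$ contains a
copy of $c_0$ which is complemented in $Z$.

(b) Choose norm one bilinear forms $\Phi_k$ on $X\times Y$ with
$\Phi_k(u_k)=1$. By the lower estimates and the inequality $1/p+1/q\ge1$, we have
$\sum_k\|E_kx\|\|F_ky\|\le C\|x\|\|y\|$. Hence
$S(x\otimes y)=(\Phi_k(E_kx,F_ky))_k$ defines an operator $S:Z\to\ell_1$ with
$\|S\|\le C$ and $Su_k=e_k$. If $\eta\le1/(2C)$, then
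$$
\Big\|S\sum a_kw_k\Big\|\ge\frac12\sum|a_k|\ge\frac12\Big\|\sum a_kw_k\Big\| .
$$
Thus $S$ is an isomorphism on $[w_k]$, and (F1) completes the proof.
\end{proof}

Theorem \ref{t:all} covers all crossnorms, while Theorem \ref{t:sharp} gives
factors with unconditional bases only for $\vr$ and $\pi$. By Remark
\ref{r:unc}, the two features cannot be combined for arbitrary reasonable
crossnorms. For tensor norms in the sense of \cite[Section 12]{DF}, we do not
know the answer.

\begin{question}
Given a tensor norm $\alpha$, do there exist subprojective spaces $X$ and $Y$
with unconditional bases so that $X\anytens_\alpha Y$ is not subprojective?
\end{question}

\end{document}
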